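\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\diag}{\mathop{\triangle}}
\newcommand{\name}[1]{{\underset{\sim}{#1}}{}}

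\begin{document}

\title[Boxes instead of trees]{Boxes instead of trees: iterating fuzzy proper forcing notions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E40; Secondary 03E35}

\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski and Shelah \cite{RoSh:777} that, for an inaccessible $\lambda$, a $\lambda$--support iteration of fuzzy proper forcing notions is weakly fuzzy proper. Trees of conditions are replaced by rectangular arrays of names, and no cases are distinguished according to the length of the iteration. The same device proves their iteration theorems for the Sacks and bounding properties.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The direct analogue of properness at an uncountable $\lambda$ need not survive $\lambda$--support iterations (see Shelah \cite[Appendix 3.6(2)]{Sh:f}), so one has to ask more of the iterands. Sufficient conditions involving diamonds were found by Ros{\l}anowski and Shelah \cite{RoSh:655} and by Eisworth \cite{Ei03}. For inaccessible $\lambda$, Ros{\l}anowski and Shelah \cite{RoSh:777} went further and allowed a guess of the diamond to be answered by any one of ${<}\lambda$ prescribed conditions. They called the resulting property \emph{fuzzy properness}, and their main result is the iteration theorem for it \cite[A.3.10]{RoSh:777}. They also proved iteration theorems for strong forms of the Sacks and bounding properties \cite[A.2.3, A.2.6]{RoSh:777}. We reprove all three theorems in full.

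The original proofs use \emph{trees of conditions}, a tool taken from Shelah \cite{Sh:587}. So do the later treatment of the bounding properties in \cite{RoSh:860} and the theorems of \cite{RoSh:888}, whose sixth section concerns a relative of fuzzy properness. Another relative is handled in \cite{RoSh:1001} with revised support conditions; see \cite{Ro26} for recent applications. Eisworth's proof needs no trees, but it concerns a different property, with one answer to each guess, and it is divided into cases by cofinality. For the fuzzy theorem itself we know of no proof besides the original one.

Our argument starts from the fact that an open dense subset of an iteration is also open dense in the product of the term forcings of the iterands. In a product, the coordinates can be strengthened independently. We may therefore list a few alternative names at each of a few coordinates, forming a \emph{box}, and put every combination of the alternatives into a given open dense set. This has three effects.
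\begin{itemize}
\item Trees of conditions, their projections and inverse limits, the coherent systems of strategies used to extend them, and the incompatibility of their branches are no longer needed.
\item The alternatives at a coordinate do not depend on the choices made at earlier coordinates. Hence one unmodified diamond serves every iterand. In \cite{RoSh:777} the diamond is truncated and then restricted to a generic set, and a separate game argument shows that it still guesses.
\item To prove genericity it is enough to guess a sequence of conditions with domains of size ${<}\lambda$, built one coordinate at a time. This replaces the three cases (successor, small cofinality, large cofinality) of the original proof.
\end{itemize}

Several ingredients are old. Term forcing is due to Laver (see Cummings \cite[\S 22]{Cu10}). Treating a small set of combinations one after another is the amalgamation argument of Baumgartner and Laver \cite{BL79}, used at uncountable cardinals by Kanamori \cite{Ka80}. From \cite{RoSh:777} we keep the overall plan: activate the coordinates gradually, absorb the inactive ones into the generic condition, define that condition coordinatewise, and simulate the games of the iterands, computing consecutive moves of Generic in advance.

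Section 1 introduces boxes. Section 2 applies them to the two bounding properties (Theorem \ref{bdthm}). Section 3, which does not depend on Section 2, proves the main theorem (Theorem \ref{main}). Only textbook facts about forcing are assumed.

\begin{notation}
\begin{enumerate}
\item As in \cite{RoSh:777}, $p\leq q$ means that $q$ is stronger than $p$, every forcing notion has a weakest element, and names carry a tilde. Conditions $p,q$ are \emph{equivalent} if $p\leq q\leq p$.
\item Given an iteration $\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\gamma\rangle$, a \emph{$\xi$--term} is a $\bbP_\xi$--name which the weakest condition forces to be in $\name{\bbQ}_\xi$. Terms are taken up to forced equality and are written without a tilde. The \emph{trivial} term names the weakest element. A condition of the $\lambda$--support iteration is a function $p$ on $\gamma$ such that $p(\xi)$ is a $\xi$--term, trivial outside a set $\Dom(p)$ of size ${\leq}\lambda$. We have $p\leq q$ when $q\rest\xi\forces p(\xi)\leq q(\xi)$ for all $\xi$. If $q$ decides a $\bbP_\xi$--name, then so does $q\rest\xi$.
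\item Let $\chi$ be a large regular cardinal and $<^*_\chi$ a well ordering of $\cH(\chi)$; in generic extensions we order sets by their first names. A model $N\prec(\cH(\chi),\in,<^*_\chi)$ is \emph{suitable} if $|N|=\lambda$, $\lambda\in N$ and ${}^{<\lambda}N\subseteq N$. Members of $N$ of size ${\leq}\lambda$ are then subsets of $N$. If $\bbQ\in N$ adds no sequences of ordinals of length ${<}\lambda$ and $G\subseteq\bbQ$ is generic, then $N[G]$ is suitable in $\bV[G]$.
\item A condition $r$ is \emph{$(N,\bbQ)$--generic} if $\cI\cap N$ is predense above $r$ for every open dense $\cI\subseteq\bbQ$ from $N$. Equivalently, $r$ forces $N[G]\cap\bV=N$.
\item Normal filters on $\lambda$ are proper and contain the clubs. We write $D^+$ for the family of sets meeting every member of $D$, and we omit $0$ from diagonal intersections.
\end{enumerate}
\end{notation}

\begin{context}
Throughout, $\lambda$ is strongly inaccessible, and $\bar{\bbQ}=\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\gamma\rangle$ is a $\lambda$--support iteration with limit $\bbP=\bbP_\gamma$.
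\end{context}

\section{Iterations of complete forcing notions and boxes of names}

This section contains all the general facts about iterations that we need.

\begin{definition}
Let $\bbQ$ be a forcing notion.
\begin{enumerate}
\item $\bbQ$ is \emph{$\lambda$--complete} if its increasing sequences of length ${<}\lambda$ have upper bounds.
\item The \emph{closure game above $p\in\bbQ$} has $\lambda$ stages. At stage $i$, Complete picks $q_i$ above $p$ and above everything played before, and then Incomplete picks $p_i\geq q_i$. We call $\bbQ$ \emph{strategically closed} if, for each $p$, Complete has a strategy which lets her move at every stage.
\end{enumerate}
\end{definition}

\begin{remark}\label{distr}
A $\lambda$--complete forcing notion is strategically closed. In a strategically closed forcing notion the intersection of ${<}\lambda$ open dense sets is dense, since Incomplete may enter them one at a time.
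\end{remark}

\begin{definition}
\begin{enumerate}
\item For $\xi$--terms $\tau,\tau'$, write $\tau\leq^*\tau'$ if $\forces_{\bbP_\xi}\tau\leq\tau'$. For $p,q\in\bbP$, write $p\leq^*q$ if $p(\xi)\leq^*q(\xi)$ for all $\xi$. This implies $p\leq q$.
\item Let $w\in[\gamma]^{<\lambda}$ and let $\bar X=\langle X_\xi:\xi\in w\rangle$ consist of non-empty sets of size ${\leq}\lambda$. A \emph{box of shape $\bar X$} is an array $b$ consisting of
\begin{itemize}
\item a $\xi$--term $b(\xi,x)$ for each $\xi\in w$ and $x\in X_\xi$, and
\item a $\xi$--term $b(\xi)$ for each $\xi\in\gamma\setminus w$,
\end{itemize}
with at most $\lambda$ non-trivial entries. Boxes of one shape are ordered by $\leq^*$ entrywise. For $w=\emptyset$ this order is $(\bbP,\leq^*)$.
\item For $t\in\prod_{\xi\in w}X_\xi$, let $b[t]\in\bbP$ be the condition with value $b(\xi,t(\xi))$ at $\xi\in w$ and value $b(\xi)$ at $\xi\notin w$.
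\end{enumerate}
\end{definition}

\begin{proposition}\label{terms}
\begin{enumerate}
\item If $U\subseteq\bbP$ has a $\leq^*$--upper bound, then every $\leq$--upper bound of $U$ is equivalent to a $\leq^*$--upper bound of $U$.
\item If the iterands are forced to be strategically closed, then the order of boxes of any fixed shape is strategically closed.
\item If the iterands are forced to be $\lambda$--complete, then the orders of $\xi$--terms, $(\bbP,\leq^*)$ and $(\bbP,\leq)$ are $\lambda$--complete.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z$ be a $\leq^*$--upper bound and $q$ a $\leq$--upper bound of $U$. For $\xi\in\Dom(q)\cup\Dom(z)$ let $q'(\xi)$ name $q(\xi)$ if this is above $u(\xi)$ for all $u\in U$, and $z(\xi)$ otherwise. Then $q'$ is a $\leq^*$--upper bound of $U$. By induction on $\xi$, the conditions $q\rest\xi$ and $q'\rest\xi$ are equivalent, and so both force $q(\xi)=q'(\xi)$.

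(2) A name for a strategy of Complete in $\name{\bbQ}_\xi$ gives her a strategy in the order of $\xi$--terms. She uses such a strategy in each entry, starting when that entry first becomes non-trivial.

(3) A $\leq^*$--increasing sequence of terms is bounded by a name for an upper bound. Given an increasing sequence $\langle p_i:i<\delta\rangle$ in either order on $\bbP$, with $\delta<\lambda$, let $q(\xi)$ name an upper bound of the $p_i(\xi)$ whenever there is one, for $\xi\in\bigcup_i\Dom(p_i)$. By induction on $\xi$, the condition $q\rest\xi$ bounds the $p_i\rest\xi$ in that order.
\end{proof}

\begin{proposition}\label{box}
Assume that the iterands are forced to be strategically closed.
\begin{enumerate}
\item Let $b$ be a box of shape $\bar X$, let $T\subseteq\prod_{\xi\in w}X_\xi$ have size ${<}\lambda$, and let $\cJ\subseteq\bbP$ be open dense. Then some box $b'\geq^*b$ satisfies $b'[t]\in\cJ$ for all $t\in T$.
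\item The intersection of ${<}\lambda$ open dense subsets of $\bbP$ is dense.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t$. The set of boxes $b$ with $b[t]\in\cJ$ is open. It is also dense: given $b$, use \ref{terms}(1) to find $q\in\cJ$ with $b[t]\leq^*q$, and replace the entries of $b$ which make up $b[t]$ by those of $q$. Now (1) follows from \ref{terms}(2) and \ref{distr}. Taking $w=\emptyset$, we see that open dense subsets of $\bbP$ are open dense in $(\bbP,\leq^*)$, so (2) follows in the same way.
\end{proof}

\section{The Sacks and bounding properties}

Following \cite{RoSh:860}, we treat the two properties together.

\begin{context}
$\bar\mu=\langle\mu_i:i<\lambda\rangle$ is a sequence of infinite regular cardinals ${\leq}\lambda$ such that $\kappa^{|i|}<\mu_i$ for all $\kappa<\mu_i$. Thus a product of at most $|i|$ sets of size ${<}\mu_i$ has size ${<}\mu_i$.
\end{context}

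\begin{definition}[{See \cite[A.2.1, A.2.4]{RoSh:777}}]
Let $\bbQ$ be a forcing notion.
\begin{enumerate}
\item For $p\in\bbQ$ and $i_0<\lambda$, the game $\Game_{\bar\mu}(i_0,p,\bbQ)$ has a round for each $i\in[i_0,\lambda)$. In round $i$, Generic presents a tree $s_i\subseteq{}^{\leq i+1}\lambda$ and conditions $q^i_\eta$ for $\eta\in L_i=s_i\cap{}^{i+1}\lambda$, such that:
\begin{itemize}
\item $s_i$ has a root of length $i_0$ and is closed under unions of chains and under restrictions to lengths ${\geq}i_0$;
\item every node of $s_i$ extends to a member of $L_i$, and $|L_i|<\mu_i$;
\item if $i_0\leq j<i$, then $s_j=s_i\cap{}^{\leq j+1}\lambda$, and each $q^i_\eta$ is above $p$ and $p^j_{\eta\rest(j+1)}$.
\end{itemize}
Antigeneric replies with conditions $p^i_\eta\geq q^i_\eta$ for $\eta\in L_i$. Generic wins if she can always move and some $q\geq p$ forces that there is $\rho\in{}^\lambda\lambda$ such that, for all $i\geq i_0$, the condition $q^i_{\rho\rest(i+1)}$ is defined and lies in the generic filter.
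\item $\bbQ$ is \emph{strongly $\bar\mu$--bounding} if Generic has winning strategies in all these games.
\item $\bbQ$ is \emph{$\bar\mu$--bounding} if, whenever $p\forces\name{f}:\lambda\to\bV$, there are $q\geq p$ and sets $a_i$ of size ${<}\mu_i$ such that $q\forces(\forall i<\lambda)(\name{f}(i)\in a_i)$.
\end{enumerate}
\end{definition}

For the sequence $\bar\lambda$ of \cite{RoSh:777}, these are the strong $\bar\lambda$--Sacks property and the $\bar\lambda$--Sacks property. For the constant sequence with value $\lambda$, they are the two $\lambda$--bounding properties.

\begin{proposition}\label{bdbasic}
\begin{enumerate}
\item If $q$ witnesses that Generic won a play, then each set $\{p^i_\eta:\eta\in L_i\}$ is predense above $q$.
\item A strongly $\bar\mu$--bounding forcing notion is strategically closed.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $p^i_{\rho\rest(i+1)}\leq q^{i+1}_{\rho\rest(i+2)}$.

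(2) Complete opens with the given condition. After the reply $p_0$ she starts a play of $\Game_{\bar\mu}(0,p_0,\bbQ)$ in which Generic uses a winning strategy, and in each round $i$ she picks $\eta_i\in L_i$ extending the earlier $\eta_j$. At stage $i>0$ she plays $q^i_{\eta_i}$ and takes the reply of Incomplete as $p^i_{\eta_i}$. In all other cases she lets $p^i_\eta=q^i_\eta$.
\end{proof}

\begin{theorem}[{\cite[A.2.3, A.2.6]{RoSh:777}}]\label{bdthm}
Assume that each $\name{\bbQ}_\xi$ is forced to be strongly $\bar\mu$--bounding. Then:
\begin{enumerate}
\item[(a)] $\bbP$ is $\bar\mu$--bounding;
\item[(b)] if $N$ is suitable, $\bar{\bbQ},\bar\mu\in N$ and $p\in\bbP\cap N$, then some $r\geq p$ is $(N,\bbP)$--generic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N,p$ be as in (b), and let $\cJ_i\in N$ be open dense in $\bbP$ for $i<\lambda$. We find $r\geq p$ such that each $\cJ_i\cap N$ has a subset of size ${<}\mu_i$ predense above $r$. This gives (b) if the $\cJ_i$ list all open dense sets from $N$. It gives (a) if $\name{f}\in N$ and $\cJ_i$ consists of the conditions which decide $\name{f}(i)$ or are incompatible with $p$. By \ref{bdbasic}(2), Proposition \ref{box} is available.

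\begin{claim}\label{cut}
Let $w\subseteq\gamma$, $|w|\leq|i|$, and let $b$ be a box of shape $\langle\lambda:\xi\in w\rangle$. For $\xi\in w$ let $\name{\vare}_\xi$ be a $\bbP_\xi$--name for an ordinal below $\mu_i$. There are $b'\geq^*b$ and $T\subseteq{}^w\lambda$ of size ${<}\mu_i$ such that:
\begin{enumerate}
\item[(i)] $b'[t]\in\cJ_i$ for $t\in T$;
\item[(ii)] if $t\in{}^w\lambda$ and some $q\geq b'[t]$ forces $t(\xi)<\name{\vare}_\xi$ for all $\xi\in w$, then $t\in T$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
We go through $\xi\in w$ in increasing order, strengthening $b$ and choosing ordinals $\vare_\xi<\mu_i$. We do so as Incomplete in the closure game on boxes, so that upper bounds exist at limit steps and at the end. At step $\xi$, note that $b[t]\rest\xi$ depends only on $t\rest\xi$. By \ref{box}(1) we can make it decide $\name{\vare}_\xi$ whenever $t\rest\xi\in\prod_{\xi'\in w\cap\xi}\vare_{\xi'}$. This product has size ${<}\mu_i$, so some $\vare_\xi<\mu_i$ exceeds all the decided values.

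Finally put $T=\prod_{\xi\in w}\vare_\xi$ and apply \ref{box}(1) once more to get (i). For $t$ as in (ii), induction on $\xi$ gives $t(\xi)<\vare_\xi$.
\end{proof}

Fix an injection $\pi:N\cap\gamma\to\lambda$ and let $w_i=\{\xi:\pi(\xi)<i\}$. We construct a play $\langle q_i,p_i:i<\lambda\rangle$ of the closure game above $p$ in $(\bbP,\leq^*)$. For each $\xi\in N\cap\gamma$ we also construct a $\bbP_\xi$--name for a play of
\[\Game_{\bar\mu}\big(\pi(\xi)+1,\,p_{\pi(\xi)}(\xi),\,\name{\bbQ}_\xi\big).\]
Complete and Generic follow winning strategies which belong to $N$ or have names in $N$. Each stage is carried out in $N$, which is possible because ${}^{<\lambda}N\subseteq N$.

At stage $i$ form a box $b$ of shape $\langle\lambda:\xi\in w_i\rangle$ as follows. For $\xi\notin w_i$ let $b(\xi)=q_i(\xi)$. For $\xi\in w_i$, let $\langle b(\xi,x):x<\name{\vare}^i_\xi\rangle$ name a list of the conditions presented by Generic in round $i$, where $\name{\vare}^i_\xi$ names $|L_i|$; for $x\geq\name{\vare}^i_\xi$ let $b(\xi,x)$ name the weakest condition. Claim \ref{cut} gives $b_i\geq^*b$ and $T_i$ in $N$. The reply of Antigeneric at $\xi\in w_i$ is $\langle b_i(\xi,x):x<\name{\vare}^i_\xi\rangle$. The reply $p_i$ of Incomplete agrees with $q_i$ on $w_i$ and with $b_i$ elsewhere.

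Let $\Dom(r)=N\cap\gamma$, and let $r(\xi)\geq^*p_{\pi(\xi)}(\xi)$ name a witness that Generic won the play at $\xi$. Then $p\leq r$, and $b_i(\xi)\leq^*r(\xi)$ whenever $\xi\notin w_i$.

It remains to see that the subset $\{b_i[t]:t\in T_i\}$ of $\cJ_i\cap N$ is predense above $r$. Let $q\geq r$. By \ref{bdbasic}(1) we can strengthen $q(\xi)$, for each $\xi\in w_i$, so that for some $\bbP_\xi$--name $\name{x}_\xi$,
\[q\rest\xi\forces\ \name{x}_\xi<\name{\vare}^i_\xi\ \mbox{ and }\ b_i(\xi,\name{x}_\xi)\leq q(\xi).\]
By \ref{box}(2) we can strengthen $q$ to force a value $t(\xi)$ to each $\name{x}_\xi$. Then $b_i[t]\leq q$, and $t\in T_i$ by \ref{cut}(ii).
\end{proof}

\section{Fuzzy properness}

We first recall the setting and the definitions of \cite[\S A.3]{RoSh:777}.

\begin{context}\label{fcon}
\begin{enumerate}
\item $A\subseteq\cH_{<\lambda}(\lambda^*)$ for a regular $\lambda^*>\lambda$, and $W\subseteq[A]^\lambda$. Each $a\in W$ contains all functions from members of $[a]^{<\lambda}$ into $a$.
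\item Each member of $\cH(\chi)$ belongs to a suitable $N$ with $N\cap A\in W$.
\item $D$ is a normal filter on $\lambda$, and a $D$--diamond exists.
\end{enumerate}
\end{context}

\begin{definition}
A \emph{$D$--pre-diamond} is a sequence $\bar F=\langle F_\delta:\delta\in S\rangle$ of functions $F_\delta:\delta\to\delta$, where $S\in D^+$ contains every successor ordinal, omits $0$ and has unbounded complement. It is a \emph{$D$--diamond} if $\{\delta\in S:F_\delta\subseteq f\}\in D^+$ for every $f:\lambda\to\lambda$. We write $S'$ for the set of limit ordinals in $S$.
\end{definition}

\begin{definition}\label{base}
A \emph{$\lambda$--base for $\bbQ$ over $W$} consists of a relation $\gR\subseteq\bbQ\times\lambda\times A$ and a system $\bar{\gY}$ of functions $\gY_a:\lambda\to[a]^{<\lambda}$, $a\in W$. We read $(p,\delta,x)\in\gR$ as ``$p$ \emph{obeys $x$ at $\delta$}'', and we require that
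\begin{enumerate}
\item[(a)] obeying $x$ at $\delta$ passes to stronger conditions;
\item[(b)] for $a\in W$ and limit $\delta<\lambda$, the conditions obeying some $x\in\gY_a(\delta)$ at $\delta$ are dense.
\end{enumerate}
\end{definition}

\begin{definition}\label{game}
Let $(\gR,\bar{\gY})$ be a $\lambda$--base for a $\lambda$--complete $\bbQ$. Let $N$ be suitable, with $\bbQ,D,\gR\in N$ and $a=N\cap A\in W$. Fix $h:\lambda\to N$ whose range includes $\bbQ\cap N$, a $D$--pre-diamond $\bar F$, and a list $\langle\cI_\alpha:\alpha<\lambda\rangle$ of the open dense subsets of $\bbQ$ from $N$. Call $h\circ F_\delta$ the \emph{guess at $\delta$}.
\begin{enumerate}
\item A sequence in $\bbQ\cap N$ of length $\delta\leq\lambda$ is \emph{exact} if it meets $\cI_\alpha$ for all $\alpha<\delta$.
\item $\bar F$ is a \emph{quasi $D$--diamond} for $(N,h,\bbQ)$ if $\{\delta\in S:h\circ F_\delta=\bar p\rest\delta\}\in D^+$ for each increasing exact sequence $\bar p$ of length $\lambda$.
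\item For $\delta\in S'$, let $\cY(\delta)$ be the set of those $x\in\gY_a(\delta)$ for which the guess at $\delta$, if it is an increasing sequence of conditions, has an upper bound obeying $x$ at $\delta$.
\item A \emph{weak fuzzy candidate} over $\bar F$ is a system $\bar q=\langle q_{\delta,x}:\delta\in S',\ x\in\cX_\delta\rangle$ in $\bbQ\cap N$, with $\emptyset\neq\cX_\delta\subseteq\cY(\delta)$, such that:
\begin{itemize}
\item for each $\alpha$, for $D$--almost all $\delta\in S'$, every $q_{\delta,x}$ is in $\cI_\alpha$;
\item if the guess at $\delta$ is increasing and exact, then each $q_{\delta,x}$ bounds it and obeys $x$ at $\delta$.
\end{itemize}
It is a \emph{fuzzy candidate} if $\cX_\delta=\cY(\delta)$ for all $\delta\in S'$.
\item The \emph{fuzzy game} for $r\in\bbQ$ and $\bar q$ produces an increasing sequence $\langle r_i:i<\lambda\rangle$ above $r$ and sets $C_i\in D$. The pair $(r_i,C_i)$ is picked by Generic if $i\in S$, and by Antigeneric otherwise. Generic wins if:
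\begin{enumerate}
\item[$(\alpha)$] for each $\alpha<\lambda$, some member of $\cI_\alpha\cap N$ is below some $r_i$;
\item[$(\beta)$] whenever $\delta\in S'\cap\bigcap_{i<\delta}C_i$, the guess at $\delta$ is increasing and exact, and each of its members is below some $r_i$ with $i<\delta$, we have $q_{\delta,x}\leq r_\delta$ for some $x\in\cX_\delta$.
\end{enumerate}
If she has a winning strategy, then $r$ is \emph{fuzzy generic for $\bar q$}.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\bbQ$ be $\lambda$--complete. It is \emph{fuzzy proper over quasi $D$--diamonds for $W$}, with witnesses a $\lambda$--base $(\gR,\bar{\gY})$ and $c\in\cH(\chi)$, if the following holds for all $N,h$ as in \ref{game} with $c\in N$, and all $p\in\bbQ\cap N$:
\begin{quote}
for every quasi $D$--diamond $\bar F$ and every fuzzy candidate $\bar q$ over $\bar F$, some $r\geq p$ is fuzzy generic for $\bar q$.
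\end{quote}
For \emph{weakly fuzzy proper}, such an $r$ is required only for some quasi $D$--diamond and some weak fuzzy candidate over it.
\end{definition}

\begin{remark}\label{easy}
\begin{enumerate}
\item Two lists of the open dense sets give the same notion of exactness on a club, and Generic may shrink $C_1$ into this club. So fuzzy genericity does not depend on the list.
\item A $D$--diamond is a quasi $D$--diamond for every $(N,h,\bbQ)$. Also, $\cY(\delta)\neq\emptyset$ by completeness and \ref{base}(b).
\item A fuzzy generic $r$ is $(N,\bbQ)$--generic. This follows from $(\alpha)$, since Antigeneric may open with any $r_0\geq r$.
\end{enumerate}
\end{remark}

In generic extensions we keep $A$ and $W$, and $D$ stands for the normal filter it generates. The next fact is well known; compare \cite[\S 1]{Ei03}.

\begin{proposition}\label{diam}
In an extension by a $\lambda$--complete forcing notion, the normal filter generated by $D$ consists of the supersets of diagonal intersections of members of $D^{\bV}$. Every $D$--diamond from $\bV$ is a diamond for this filter.
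\end{proposition}

\begin{proof}
No short sequences are added. So, given sets $C_{\alpha,\beta}\in D^{\bV}$, the sets $C'_i=\bigcap_{\alpha,\beta\leq i}C_{\alpha,\beta}$ are in $D^{\bV}$, and $\diag_iC'_i\subseteq\diag_\alpha\diag_\beta C_{\alpha,\beta}$. Thus the family described is closed under diagonal intersections.

Let $\name{f}$ name a function from $\lambda$ to $\lambda$, and let $\name{C}_\beta$ name members of $D^{\bV}$. Above any given condition build an increasing sequence $\langle p_\beta:\beta<\lambda\rangle$ such that $p_\beta$ forces values $f(\beta)$ and $C_\beta$ to $\name{f}(\beta)$ and $\name{C}_\beta$. Pick $\delta\in S\cap\diag_\beta C_\beta$ with $F_\delta\subseteq f$. Then $p_\delta$ forces $\delta\in\diag_\beta\name{C}_\beta$ and $F_\delta\subseteq\name{f}$. Hence the filter is proper and $\bar F$ remains a diamond.
\end{proof}

\begin{theorem}[{\cite[A.3.10]{RoSh:777}}]\label{main}
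Assume $\gamma\subseteq A$. Suppose that for each $\xi<\gamma$ there are $\bar{\gY}^\xi\in\bV$ and $\bbP_\xi$--names $\name{\gR}_\xi,\name{c}_\xi$ such that $\name{\bbQ}_\xi$ is forced to be $\lambda$--complete and fuzzy proper over quasi $D$--diamonds for $W$, with witnesses $(\name{\gR}_\xi,\bar{\gY}^\xi)$ and $\name{c}_\xi$. Then $\bbP$ is weakly fuzzy proper over quasi $D$--diamonds for $W$.
\end{theorem}

\begin{proof}
By \ref{terms}(3), $\bbP$ and all $\bbP_\xi$ are $\lambda$--complete. For $a\in W$ write $a\cap\gamma$ as the union of an increasing continuous sequence $\langle w^a_i:i<\lambda\rangle$ of sets of size ${<}\lambda$, and put
\[\gY_a(\delta)=\prod_{\xi\in w^a_\delta}\gY^\xi_a(\delta),\qquad\gR=\bbP\times\lambda\times A.\]
We have $\gY_a(\delta)\in[a]^{<\lambda}$ by inaccessibility and \ref{fcon}(1). For limit $\delta$ all the factors are non-empty, so $(\gR,\bar{\gY})$ is a $\lambda$--base. Let $c$ code $\bar{\bbQ}$, $A$, $D$ and the witnesses for the iterands.

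Let $N,a,h,p$ be given, and let $\langle\cI_\alpha:\alpha<\lambda\rangle$ list the open dense subsets of $\bbP$ from $N$. Fix any $D$--diamond $\bar F=\langle F_\delta:\delta\in S\rangle$ and write $g_\delta=h\circ F_\delta$. Put $w_i=w^a_i$ and $w=\bigcup_iw_i$. Since $\gamma\subseteq A$, we have $w=N\cap\gamma$.

For $\xi\in w$ let $h_\xi(\alpha)$ be the term $h(\alpha)(\xi)$ if $h(\alpha)\in\bbP$, and the trivial term otherwise. Let $\langle\name{\cI}^\xi_\alpha:\alpha<\lambda\rangle$ list the $\bbP_\xi$--names in $N$ for open dense subsets of $\name{\bbQ}_\xi$. Evaluated by a generic $G\subseteq\bbP_\xi$, these give a map of $\lambda$ onto $\bbQ_\xi\cap N[G]$ and a list of the open dense subsets of $\bbQ_\xi$ from $N[G]$. The sets
\[\cK^\xi_\alpha=\{q\in\bbP:q\rest\xi\forces q(\xi)\in\name{\cI}^\xi_\alpha\}\]
are open dense and belong to $N$. Choose a club $E$ of limit points of $\lambda\setminus S$ such that, for $\delta\in E$, every $\cK^\xi_\alpha$ with $\xi\in w_\delta$ and $\alpha<\delta$ occurs in $\langle\cI_\beta:\beta<\delta\rangle$.

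\medskip
\noindent\textbf{Step 1: The boxes and the candidate.}
For $\xi\in w$, $\delta\in S'$ and $x\in\gY^\xi_a(\delta)$ choose a $\xi$--term $e_\delta(\xi,x)$ for which the weakest condition forces:
\begin{enumerate}
\item[$(*)_1$] $e_\delta(\xi,x)\in\bigcap_{\alpha<\delta}\name{\cI}^\xi_\alpha$, and if $h_\xi\circ F_\delta$ has an upper bound obeying $x$ at $\delta$, then $e_\delta(\xi,x)$ is such a bound.
\end{enumerate}
The parameters are in $N$ because ${}^{<\lambda}N\subseteq N$, so we may take this term in $N$.

Let $\cJ_\delta$ consist of those $q\in\bigcap_{\alpha<\delta}\cI_\alpha$ such that each condition in the range of $g_\delta$ is either below $q$ or incompatible with $q$. This set is open dense and belongs to $N$. By recursion on $\delta\in S'$ choose a box $b_\delta\in N$ of shape $\langle\gY^\xi_a(\delta):\xi\in w_\delta\rangle$ such that:
\begin{enumerate}
\item[$(*)_2$] for $\xi\in w_\delta$ and all $x$, $e_\delta(\xi,x)\leq^*b_\delta(\xi,x)$;
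\item[$(*)_3$] for $\xi\notin w_\delta$, the term $b_\delta(\xi)$ is $\leq^*$--above $p(\xi)$ and all earlier $b_{\delta'}(\xi)$;
\item[$(*)_4$] $b_\delta[t]\in\cJ_\delta$ for all $t\in\gY_a(\delta)$.
\end{enumerate}
Working in $N$, we get $(*)_2$ and $(*)_3$ from \ref{terms}(3), and then $(*)_4$ from \ref{box}(1).

For $t\in\gY_a(\delta)$ put $q_{\delta,t}=b_\delta[t]$, with one exception: if $g_\delta$ is an increasing sequence of conditions not bounded by $b_\delta[t]$, let $q_{\delta,t}$ be any upper bound of $g_\delta$ in $\cJ_\delta\cap N$. As $\gR$ imposes no restriction, $\cY(\delta)=\gY_a(\delta)$, and $\bar q=\langle q_{\delta,t}:\delta\in S',\ t\in\gY_a(\delta)\rangle$ is a fuzzy candidate over $\bar F$.

\medskip
\noindent\textbf{Step 2: The condition.}
For $\xi\in w$, the term $p(\xi)$ and the terms $b_\delta(\xi)$ with $\xi\notin w_\delta$ form a $\leq^*$--chain of length ${<}\lambda$. Let $p^*(\xi)\in N$ bound it. We define $r$ with domain $w$ by recursion, so that $p^*(\xi)\leq^*r(\xi)$.

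Suppose $\xi\in w$ and $r\rest\xi$ is $(N,\bbP_\xi)$--generic. Work in $\bV[G]$, where $G\subseteq\bbP_\xi$ is generic and contains $r\rest\xi$. The model $N[G]$ is suitable, it contains $\bbQ_\xi,D,\gR_\xi,c_\xi$, and $N[G]\cap A=a$. By \ref{diam}, $\bar F$ is a quasi $D$--diamond for $(N[G],h_\xi,\bbQ_\xi)$. To each $\delta\in S'$ and each $x$ in the set $\cY(\delta)$ computed for $\bbQ_\xi$, assign the value of $b_\delta(\xi,x)$ if $\xi\in w_\delta$, and that of $e_\delta(\xi,x)$ otherwise. The properties in $(*)_1$ pass to stronger conditions, so this is a fuzzy candidate.

Hence there are a term $r(\xi)$ and a name $\name{\sigma}_\xi$ such that $r\rest\xi$ forces $r(\xi)$ to be above $p^*(\xi)$ and fuzzy generic for this candidate, with winning strategy $\name{\sigma}_\xi$. Mixing names, we let the weakest condition force that $p^*(\xi)\leq r(\xi)$ and that $\name{\sigma}_\xi$ always supplies a legal move, that is, an upper bound of the earlier conditions and a member of $D$.

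Let $\zeta$ be the first member of $w$ for which $r\rest\zeta$ is not $(N,\bbP_\zeta)$--generic, and put $r(\xi)=p^*(\xi)$ for $\xi\in w\setminus\zeta$. If there is no such member, let $\zeta=\gamma$; Step 4 will show that this is the case. Either way $\zeta\in N$, $p\leq r$, and
\begin{enumerate}
\item[$(*)_5$] $b_\delta(\xi)\leq^*r(\xi)$ whenever $\delta\in S'$ and $\xi\in\gamma\setminus w_\delta$.
\end{enumerate}
(For $\xi\notin w$ the entry is trivial, as $b_\delta\in N$.) Put $v=w\cap\zeta$ and $v_i=w_i\cap\zeta$.

\medskip
\noindent\textbf{Step 3: The strategy.}
We describe how Generic plays the fuzzy game for $r$ and $\bar q$. Alongside the play $\langle r_i,C_i:i<\lambda\rangle$ she builds a $\leq^*$--increasing sequence of conditions $u_i$ with $r\leq^*u_i\leq r_i$, and $\bbP_\xi$--names $\name{C}^\xi_i$ for $\xi\in v$.
\begin{itemize}
\item If $i\notin S$, she uses \ref{terms}(1) to pick $u_i$ equivalent to $r_i$ and $\leq^*$--above $r$ and the earlier $u_j$. She lets $\name{C}^\xi_i$ name $\lambda$.
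\item If $i\in S$ and $\xi\in v$, then $(u_i(\xi),\name{C}^\xi_i)$ names the response of $\name{\sigma}_\xi$ to $\langle u_j(\xi),\name{C}^\xi_j:j<i\rangle$. Outside $v$, the condition $u_i$ agrees with some $\leq^*$--upper bound of the earlier $u_j$.
\end{itemize}
Thus, for $\xi\in v$, the condition $r\rest\xi$ forces that $\langle u_i(\xi),\name{C}^\xi_i:i<\lambda\rangle$ is a play won by Generic. Using \ref{diam}, she also fixes $\bbP_\xi$--names $\name{C}^\xi_{i,\beta}$ for members of $D^{\bV}$ such that $\diag_\beta\name{C}^\xi_{i,\beta}\subseteq\name{C}^\xi_i$ is forced.

Call a maximal interval contained in $S$ a \emph{run}. Runs are bounded in $\lambda$. The second rule does not mention the $r_j$, so when a run begins she can compute $u_j$ for all $j$ in it. At $i\in S$ she first takes a condition $r'$ above the earlier $r_j$ and above all $u_j$ with $j$ in or before the run of $i$. If $i$ begins the run, any upper bound of these $u_j$ will do: each earlier $r_j$ is below a move of Antigeneric made before $i$, and that move is equivalent to one of them. Later in the run, any upper bound of the earlier $r_j$ will do.

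She then strengthens $r'$ to $r_i$ and chooses $C_i$ so that:
\begin{enumerate}
\item[$(*)_6$] $r_i$ decides $\name{C}^\xi_{j,\beta}$ for all $\xi\in v_i$ and $j,\beta<i$, and $C_i$ is the intersection of $E$ with the decided values;
\item[$(*)_7$] if $i\in S'$, then $r_i$ decides whether $b_i(\xi,x)\leq u_i(\xi)$, for all $\xi\in v_i$ and $x\in\gY^\xi_a(i)$;
\item[$(*)_8$] if $i=k+1$, then $r_i$ is above a condition $s_k\in\bbP\cap N$ with domain $v_k$, such that $s_j\leq^*s_k$ for $j<k$, and $s_k\in\cK^\xi_\alpha$ for $\xi\in v_k$ and $\alpha<k$.
\end{enumerate}
The first two demands involve fewer than $\lambda$ decisions, so they can be met.

To meet $(*)_8$, for $\xi\in v_k$ let $\name{L}_\xi\in N$ name the set of upper bounds of $\{s_j(\xi):j<k\}$ lying in $\bigcap_{\alpha<k}\name{\cI}^\xi_\alpha$. By completeness, this set is forced to be non-empty, and its union with the set of conditions incompatible with some $s_j(\xi)$ is forced to be open dense. Now $r'\rest\xi$ forces that $r'(\xi)$ bounds the $s_j(\xi)$ and, by \ref{easy}(3), that it is generic over $N[G]$. Hence it forces that $r'(\xi)$ is compatible with a member of $\name{L}_\xi\cap N[G]$. By mixing in $N$, each such member is the value of a term $\tau\in N$ with $\forces\tau\in\name{L}_\xi$. Strengthen every $r'(\xi)$, $\xi\in v_k$, to lie above such a member. Then strengthen $r'$ to decide, for each of these $\xi$, a corresponding term $\tau$, and call it $s_k(\xi)$. Since $|v_k|<\lambda$, we have $s_k\in N$, and $(*)_8$ holds.

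\medskip
\noindent\textbf{Step 4: The strategy wins.}
Consider a play in which Generic follows it.

\begin{claim}\label{answer}
Let $\delta\in S'\cap\bigcap_{i<\delta}C_i$. Suppose that $g_\delta$ is an increasing sequence in $\bbP$ meeting $\cK^\xi_\alpha$ for all $\xi\in v_\delta$ and $\alpha<\delta$, and that each $g_\delta(\alpha)$ is below some $r_i$ with $i<\delta$. Then $b_\delta[t]\rest\zeta\leq r_\delta\rest\zeta$ for some $t\in\gY_a(\delta)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $\xi\in v_\delta$. The condition $r_\delta$ is above all $g_\delta(\alpha)$ and all $u_j$ with $j\leq\delta$. We check that $r_\delta\rest\xi$ forces the hypotheses of \ref{game}(5)$(\beta)$ for the play at $\xi$.
\begin{itemize}
\item Given $j,\beta<\delta$, take a successor $i<\delta$ with $j,\beta<i$ and $\xi\in v_i$. By $(*)_6$, $r_i$ forces $\delta\in C_i\subseteq\name{C}^\xi_{j,\beta}$. So $\delta\in\bigcap_{j<\delta}\name{C}^\xi_j$ is forced.
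\item The guess $h_\xi\circ F_\delta=\langle g_\delta(\alpha)(\xi):\alpha<\delta\rangle$ is forced to be increasing, and to be exact because $g_\delta$ meets the sets $\cK^\xi_\alpha$.
\item Since $\delta\in C_1\subseteq E$, each $g_\delta(\alpha)$ is below $r_j$ for some $j\in\delta\setminus S$, and hence below $u_j$. So $g_\delta(\alpha)(\xi)\leq u_j(\xi)$ is forced.
\end{itemize}
Therefore $r_\delta\rest\xi$ forces that $b_\delta(\xi,x)\leq u_\delta(\xi)$ for some $x$. By $(*)_7$ there is one $t(\xi)\in\gY^\xi_a(\delta)$ with
\[r_\delta\rest\xi\forces b_\delta(\xi,t(\xi))\leq u_\delta(\xi)\leq r_\delta(\xi).\]
Extend $t$ arbitrarily to a member of $\gY_a(\delta)$. The coordinates in $\zeta\setminus w_\delta$ are covered by $(*)_5$.
\end{proof}

The sequence $\langle s_k:k<\lambda\rangle$ lies in the range of $h$, and $\bar F$ is a $D$--diamond. So $g_\delta=\langle s_k:k<\delta\rangle$ for unboundedly many $\delta\in S'\cap\diag_iC_i$. By $(*)_8$ and the continuity of $\langle v_i:i<\lambda\rangle$, the Claim applies to each such $\delta$. With $(*)_4$ we obtain:
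\begin{enumerate}
\item[$(\boxplus)$] for every $\alpha<\lambda$ there are $q\in\cI_\alpha\cap N$ and $i<\lambda$ with $q\rest\zeta\leq r_i\rest\zeta$.
\end{enumerate}
If $\cI\in N$ is open dense in $\bbP_\zeta$, then $\{q\in\bbP:q\rest\zeta\in\cI\}$ is one of the $\cI_\alpha$. Antigeneric may open with any $r_0\geq r$, so $(\boxplus)$ shows that $\cI\cap N$ is predense above $r\rest\zeta$. Thus $r\rest\zeta$ is $(N,\bbP_\zeta)$--generic, which means that $\zeta=\gamma$. Now $(\boxplus)$ is the winning condition $(\alpha)$.

Finally, let $\delta$ satisfy the hypotheses of $(\beta)$. As $g_\delta$ is exact and $\delta\in E$, the Claim gives $t$ with $b_\delta[t]\leq r_\delta$. Then $b_\delta[t]$ is compatible with every $g_\delta(\alpha)$. It belongs to $\cJ_\delta$, so it bounds $g_\delta$. Hence $q_{\delta,t}=b_\delta[t]\leq r_\delta$, and $(\beta)$ holds. So $r\geq p$ is fuzzy generic for $\bar q$.
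\end{proof}

\begin{remark}
The proof shows that every $D$--diamond can serve as the quasi $D$--diamond in the conclusion. It uses inaccessibility only to see that the product $\gY_a(\delta)$ has size ${<}\lambda$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL79} J.~E. Baumgartner and R. Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic \textbf{17} (1979), 271--288.

\bibitem{Cu10} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Ei03} T. Eisworth, \emph{On iterated forcing for successors of regular cardinals}, Fund. Math. \textbf{179} (2003), 249--266; arXiv:math/0210162.

\bibitem{Ka80} A. Kanamori, \emph{Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic \textbf{19} (1980), 97--114.

\bibitem{Ro26} A. Ros{\l}anowski, \emph{A case for clubs}, arXiv:2607.23923.

\bibitem{RoSh:655} A. Ros{\l}anowski and S. Shelah, \emph{Iteration of $\lambda$-complete forcing notions not collapsing $\lambda^+$}, Int. J. Math. Math. Sci. \textbf{28} (2001), 63--82.

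\bibitem{RoSh:777} A. Ros{\l}anowski and S. Shelah, \emph{Sheva--Sheva--Sheva: large creatures}, Israel J. Math. \textbf{159} (2007), 109--174; arXiv:math/0210205. Item numbers refer to the preprint dated February 2003.

\bibitem{RoSh:860} A. Ros{\l}anowski and S. Shelah, \emph{Reasonably complete forcing notions}, arXiv:math/0508272.

\bibitem{RoSh:888} A. Ros{\l}anowski and S. Shelah, \emph{Lords of the iteration}, arXiv:math/0611131.

\bibitem{RoSh:1001} A. Ros{\l}anowski and S. Shelah, \emph{The last forcing standing with diamonds}, arXiv:1406.4217.

\bibitem{Sh:f} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{Sh:587} S. Shelah, \emph{Not collapsing cardinals $\leq\kappa$ in $({<}\kappa)$--support iterations}, arXiv:math/9707225.

\end{thebibliography}

\end{document}
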